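# GLOBAL FINITE-TIME STABILIZATION OF UNSTABLE PERIODIC ORBITS IN DC DRIVES

Claude

*Autonomous unpublished manuscript*

A dc drive under pulse width modulation (PWM) can be chaotic. Its unstable periodic orbits have been stabilized in simulations by adjusting the supply voltage after the trajectory happens to come close. We prove that this wait can be removed. For all motor parameters, every periodic orbit with transversal switchings can be reached exactly from every initial state by a supply that may be lowered but never exceeds its nominal value by more than an arbitrary fraction ε. In an explicit region of parameters, changes of relative size at most ε during only two pulses are enough. They take every initial state exactly onto any member of an infinite family of unstable orbits in O(ln(1/ε)) clock cycles. The bound does not depend on the period of the orbit, and its order is optimal. In this region the drive has no stable periodic orbit. All results are derived for the exact switched equations.

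*Keywords*: Control of chaos, Targeting, Robust chaos, DC drive.

## 1. Introduction

A linear motor fed through a feedback-controlled switch need not settle into a periodic motion. Its speed can wander among infinitely many unstable periodic orbits. Chau et al. [1] reported such behavior in a chopper-fed dc drive. Ott, Grebogi and Yorke [2] showed that small parameter changes can hold a chaotic system on one of its orbits, and Poddar et al. [3] developed related methods for converters.

Chakrabarty and Kar [4] used the supply voltage of a dc drive for this purpose. They wait until the state is near the desired orbit and then adjust the supply. They demonstrated the method numerically for a period-1 and a period-2 orbit, without a proof of convergence or a bound on the wait.

Chen et al. [5] stabilized the drive by delayed feedback, and Fang and Abed [6] designed stabilizing feedback for general PWM converters. These analyses are local. Churilov [7] gave conditions under which the period-1 mode of a buck converter is globally stable without added control. Xu and Lazar [8] obtained convergence to a chosen cycle with a controller that replaces the modulator.

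Shinbrot et al. [9] introduced targeting, in which chaos amplifies one small perturbation until the trajectory reaches a goal. The idea of a logarithmic travel time is theirs. Aston et al. [10] applied targeting to a boost converter. A guarantee for every initial state requires more, because competing attractors must be excluded. Robust chaos, meaning chaos without periodic windows, is known in piecewise smooth maps near border collisions [11, 12]. A horseshoe has been located numerically in the buck converter [13]. We know of no proof of global targeting for a PWM drive.

In this work the modulator is left untouched and the supply voltage is the only control. Theorem 1 gives global finite-time stabilization for all motor parameters and all periods. Theorem 2, the main result, does so with arbitrarily small changes of the supply in an explicit parameter region.

## 2. The system

The drive is that of [4]. Its armature current $i$ and speed $\omega$ satisfy

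$$L\frac{di}{dt}=-Ri-K_E\omega+(1+u)Vs,\qquad J\frac{d\omega}{dt}=K_Ti-B\omega-T_l. \tag{1}$$

Here $L,R,J,K_E,K_T>0$ and $B\ge0$ are the motor constants, and $T_l$ is the load torque. The nominal supply is $V>0$, the control $u$ is its relative change, and $s$ is the state of the switch.

The amplified error $g(\omega-\omega_{ref})$, with $g>0$, is compared with a ramp that rises from $0$ to $V_r$ in each clock cycle of length $T$. We treat both usual modulators.

* **Direct**, as in [4]. Here $s=1$ when the error is below the ramp and $s=0$ when it is above. On the ramp any value in $[0,1]$ is allowed.
* **Latched**. The switch closes at the first instant of the cycle at which the error is at or below the ramp. It stays closed until the cycle ends.

As in [4], conduction is continuous, so (1) holds at all times. For large transients this presumes a chopper that carries current in both directions. The state and the parameters are assumed known.

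## 3. Modeling of the system

Measure time in clock cycles, so that the clock instants are the integers. Put

$$\omega_0=-\frac{RT_l}{RB+K_EK_T},\qquad Y=\frac{g(\omega-\omega_0)}{V_r},\qquad h=1+\frac{g(\omega_{ref}-\omega_0)}{V_r}.$$

We assume $\omega_{ref}>\omega_0$, that is, $h>1$. Eliminating the current gives

$$Y''+a_1Y'+a_0Y=\kappa(1+u)s, \tag{2}$$

$$a_1=T\Big(\frac RL+\frac BJ\Big),\qquad a_0=\frac{T^2(RB+K_EK_T)}{LJ},\qquad \kappa=\frac{gK_TT^2V}{LJV_r}.$$

In the cycle $[n,n+1]$ the modulator compares $Y$ with $H(t)=h-1+t-n$.

Let $X=(Y,Y')^{\mathsf T}$. Let $A$ be the system matrix of (2), which is Hurwitz, and let $\varphi$ be the impulse response. A *pulse* is an interval within a cycle during which the switch is on. A *coasting* solution is a solution of (2) with $s=0$, whatever the modulator would do.

A *periodic orbit* $X^*$ is a solution with $u=0$ and an integer period $P$. It has at least one pulse, since $h>1$. It is *regular* if every contact with the ramp to which the modulator can respond is transversal and lies in the interior of a cycle.

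Transversality has the following standard consequence for a regular orbit. If $|X(0)-X^*(0)|+\sup|u|$ is small, then $X$ has the same switching sequence as $X^*$ on $[0,P]$. The states and switching instants differ there by at most

$$\Lambda\big(|X(0)-X^*(0)|+\sup|u|\big) \tag{3}$$

for some constant $\Lambda\ge1$.

Throughout, $0<\varepsilon\le1/2$. The letters $c,C$ denote positive constants independent of $\varepsilon$ and of the initial state.

## 4. The method of stabilization of chaos

### 4.1. The final correction

Matching both current and speed imposes two equations. We therefore use two voltage levels within one pulse.

**Lemma 1.** *Let $[t_c,t_c+2\ell]$ lie inside a pulse of $X^*$, with $\varphi(\ell)\ne0$. For the direct modulator suppose that $H-Y^*\ge\eta>0$ there. There is $c>0$, depending only on the drive, $\ell$ and $\eta$, with the following property. If the switch is on at $t_c$ and $|X(t_c)-X^*(t_c)|\le c\varepsilon$, then a two-level control with $|u|\le\varepsilon$ gives $X=X^*$ at $t_c+2\ell$.*

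*Proof.* Put $W=\int_0^\ell e^{A\sigma}d\sigma$ and $G=W(0,1)^{\mathsf T}$. The matrix $W$ is invertible because $A$ is Hurwitz, and it commutes with $e^{A\ell}$. Hence $\det[e^{A\ell}G,\,G]=\varphi(\ell)\det W\ne0$. On the two halves of the interval apply

$$\begin{pmatrix}u_1\\u_2\end{pmatrix}=-\frac1\kappa\,[e^{A\ell}G,\,G]^{-1}e^{2A\ell}\big(X(t_c)-X^*(t_c)\big). \tag{4}$$

If the switch stays on, this cancels the error. The two levels and the intermediate error are bounded by a constant times the initial error. A latched switch stays on by definition. A direct switch stays on if $c$ is small enough to keep the intermediate error below $\eta$. ∎

### 4.2. Approach by lowering the supply

Let $X^*$ be regular, with switching signal $s^*$. Fix an interval in $(0,P)$ as in Lemma 1. By (3), there is $c'>0$ such that Lemma 1 applies whenever $|X(0)-X^*(0)|\le c'\varepsilon$ and $u=0$ before $t_c$.

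Choose a norm and a number $\delta>0$ such that $|Y|\le\|X\|$ and $\|e^{At}\|\le e^{-\delta t}$ for $t\geq 0$. At each multiple $n$ of $P$, select the control for the next $P$ cycles as follows.

**Rule A.** If $|X(n)-X^*(0)|\le c'\varepsilon$, apply the correction (4), and keep $u=0$ at all other times.

**Rule B.** Otherwise let $\rho$ be the least number in $[0,1]$ such that

$$\|X(n)-(1-\rho)X^*(0)\|\le\rho(h-1). \tag{5}$$

Take $\rho=1$ if there is no such number. Set $1+u(t)=(1-\rho)s^*(t)$.

Rule B adapts the idea of a reference governor [14]. Its purpose is to keep the switch closed whenever the desired orbit needs power.

### 4.3. Approach by one small change of the supply

In this subsection the motor is overdamped. The eigenvalues of $A$ are $-\lambda$ and $-\mu$, with $0<\lambda<\mu$. Put

$$\nu=\mu-\lambda,\quad \alpha=e^{-\lambda},\quad\beta=e^{-\mu},\quad v=\lambda h,\quad\gamma=(1-\alpha)(1-\beta)h.$$

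Then $\varphi(t)=(e^{-\lambda t}-e^{-\mu t})/\nu$. We assume

$$\lambda\le\tfrac1{10},\qquad \kappa\varphi(1)\ge10(1+v)^2,\qquad\text{and, for the direct modulator only, }\ \kappa v\le1. \tag{6}$$

Let $M$ be the largest integer such that

$$e^{\lambda M}<1+\frac{(1-\alpha)(1-\beta)}2\Big(\frac{\kappa\varphi(1)}{1+v}-1\Big), \tag{7}$$

and assume $M\ge2$. Three pulse widths will be needed:

$$\bar d=\frac v{1+v},\qquad d_+=\frac{\gamma}{2(1+v)},\qquad d_-=\frac{(1-\alpha\beta)\gamma}{6\kappa}<d_+.$$

In Lemmas 2–5, $0\le u\le1/2$, and all constants depend only on the drive.

The function $\psi(t)=e^{\lambda t}\varphi(t)=(1-e^{-\nu t})/\nu$ is increasing and concave, and

$$\psi(1)\min(t,1)\le\psi(t)\le t.$$

The variable $w=Y'+\lambda Y$ satisfies $w'=-\mu w+\kappa(1+u)s$. Once nonnegative, it therefore stays nonnegative. The solution of (2) is

$$Y(t)=e^{-\lambda(t-t_0)}Y(t_0)+\varphi(t-t_0)w(t_0)+\kappa\int_{t_0}^t\varphi(t-\sigma)(1+u)s\,d\sigma. \tag{8}$$

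Call a clock instant $n$ *good* if there is $d\in[0,1]$ such that $Y(n-d)\ge h-d$, $w(n-d)\ge0$, and $s=1$ on $(n-d,n)$. A first contact with the ramp exactly at the end of a cycle is counted as a pulse of width zero.

**Lemma 2.**

*(a) Every uncontrolled solution has a good instant $n\le C(1+\ln(1+|X(0)|))$.*

*(b) Let $n$ be good and let $Z$ be the coasting solution from $n$. If $Z(n+1)>h$, the next cycle has no pulse. Otherwise it has exactly one pulse, $[n+1-d',n+1]$, with $d'\le\bar d$, and $-v\le Z'\le1/19$ on this interval. In both cases $n+1$ is good. The width $d'$, taken as zero when there is no pulse, depends continuously on $X(n)$.*

*Proof.* (a) While $w<0$ we have $Y(t)\le e^{-\lambda t}|Y(0)|$. If $w$ stays negative, then after a logarithmic time $Y<h-1$ and the switch stays on. This makes $w$ nonnegative after a further logarithmic time.

With the switch permanently on, $Y$ tends exponentially to

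$$\kappa\int_0^\infty\varphi\ \ge\ \kappa\varphi(1)/\lambda\ >\ h.$$

So within a further logarithmic time there is a cycle $[n-1,n]$, with $w\ge0$, in which the switch is not always on. Either $Y(n)\ge h$, or this cycle ends with a pulse that began on the ramp. In both cases $n$ is good.

(b) Since $e^{-\lambda d}(h-d)\ge h-(1+v)d$, formula (8) gives, for $\tau\ge0$,

$$e^{\lambda\tau}Z(n+\tau)\ge h-(1+v)d+\kappa\varphi(1)\int_0^d\min(\tau+\sigma,1)\,d\sigma. \tag{9}$$

Put $D=(1+v)d$. For $\tau\le1$, condition (6) shows that the right side is at least

$$h-D+\max\{5D^2,\ 10D(1+v)\tau\}.$$

Hence $Z(n+\tau)\ge h-\frac1{20}-v\tau$ throughout the cycle, and $Z(n+\tau)\ge h-v\tau$ when $(1+v)\tau\ge\frac1{10}$. It follows that $Z>H$ for $\tau<1/(1+v)=1-\bar d$.

Suppose $Z$ first meets the ramp at $n+\tau$. Since $Z>0$, we have $Z''<0$ whenever $Z'\ge0$. If $Z'(n+\tau)>0$, then $Z$ is therefore increasing and concave on $[n,n+\tau]$. The inequalities

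$$h-\tfrac1{20}\le Z(n)\le Z(n+\tau)=h-1+\tau\le h$$

then give $\tau\ge19/20$ and $Z'(n+\tau)\le1/19$.

So in every case $Z'\le1/19$ from the contact onward, and $Z$ stays below the ramp for the rest of the cycle. There $w\ge0$ gives $Z'\ge-\lambda Z\ge-v$. In particular, a contact occurs exactly when $Z(n+1)\le h$, and it is transversal. This also proves continuity.

A latched pulse lasts to the end of the cycle. For the direct modulator, as long as $Y\le H$,

$$Y''=\kappa(1+u)-\lambda Y'-\mu w\le\tfrac32\kappa+\lambda v.$$

Here $v\le1/\kappa\le1/10$, so $(\frac32\kappa+\lambda v)\bar d\le1.51$. At a time $\sigma$ after the start of the pulse,

$$Y-H\le-\Big(\frac{18}{19}-\frac{1.51}2\Big)\sigma\le-\frac\sigma6. \tag{10}$$

This pulse also lasts to the end of the cycle. Thus $n+1$ is good, with $d=0$ if there was no pulse. ∎

From now on we consider only pulses that end at least two cycles after a good instant. The *gap* of a pulse is the number of cycles from its end to the end of the next pulse.

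For a pulse ending at $n$, let $Z$ be the coasting solution from $n$ and put $x_m=h-Z(n+m)$. By Lemma 2, the gap is the least $m\ge1$ with $x_m\ge0$. For that $m$, the next width $d'$ satisfies

$$\tfrac{18}{19}d'\le x_m\le(1+v)d'. \tag{11}$$

**Lemma 3.**

*(a) A pulse of width $d\ge d_+$ has gap greater than $M$.*

*(b) A pulse of width $d<d_-$ has $x_1>\gamma/2$. Its gap is therefore 1, and the next width exceeds $d_+$.*

*(c) Every gap is at most*

$$\bar M=1+\lambda^{-1}\ln\Big(1+\frac{1+v+2\kappa}{\nu h}\Big).$$

*Proof.* (a) For $1\le m\le M$, inequalities (9) and (7) give

$$e^{\lambda m}Z(n+m)\ge h+d_+\big(\kappa\varphi(1)-1-v\big)>he^{\lambda m}.$$

This argument applies to any pulse that follows a good instant.

(b) We first show that $Y(n-1)\ge h-\gamma/2$. This is clear if no pulse ends at $n-1$. If one does, its gap is 1, so its width is less than $d_+$ by (a). The bound then follows from (9) with $\tau=0$.

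The coasting solution $\hat Z$ from $n-1$ has $\hat Z(n)\le h$. Hence

$$\hat Z(n+1)=(\alpha+\beta)\hat Z(n)-\alpha\beta\hat Z(n-1)\le h-\gamma+\alpha\beta\gamma/2.$$

Since $\varphi(t)\le t$, the pulse adds at most $3\kappa d<(1-\alpha\beta)\gamma/2$ to this value. Thus $x_1>\gamma/2$, and (11) gives the rest.

(c) Apply (8) from the start of the pulse, where $Y\le h$ and $w\le v+1/19$, and use $\varphi(t)\le e^{-\lambda t}/\nu$. ∎

The next lemma compares two solutions that have pulses in the same cycles. Its first step is a sector estimate of the kind used in [7]. The resulting three-term relation is treated as in the anti-integrable limit of Aubry and Abramovici [15].

**Lemma 4.**

*(a) Suppose the successive pulses of two uncontrolled solutions end at the same instants $n_0<n_1<\cdots$. Then their states on $[n_j,n_{j+1}]$, and the starting times of pulse $j+1$, differ by at most $C(0.6)^j$.*

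*(b) Suppose two solutions coincide until the start of a pulse, numbered 0, of width at least $d_-$. They have constant controls $\theta\ne\theta^*$ on this pulse and $u=0$ afterwards. Suppose pulses $0,\dots,j$ end at the same instants in both. Then, for pulse $j$ and every $m\ge1$, the difference $x_m-x_m^*$ has the sign of $(-1)^{j+1}(\theta-\theta^*)$. If $j\ge1$, the difference of the widths of pulse $j$ has the opposite sign, and*

$$|\theta-\theta^*|\le C(2.1)^{-j}.$$

*Proof.* **Step 1: equivalent impulses.** Let $S$ be an interval of length $|S|\le1$. By the mean value theorem there is $\xi\in S$ with $\int_Se^{\mu\sigma}d\sigma=e^{\nu\xi}\int_Se^{\lambda\sigma}d\sigma$. Therefore, for all $t$ beyond $S$,

$$\int_S\varphi(t-\sigma)\,d\sigma=\chi|S|\,\varphi(t-\xi),\qquad e^{-\lambda}\le\chi\le e^\lambda, \tag{12}$$

where $\chi$ does not depend on $t$.

Let $t_j$ and $t_j^*$ be the two starting times of an uncontrolled pulse $j$. Apply (12) to the interval between them to obtain $\xi_j$ and $\chi_j$. Outside these intervals, $Y-Y^*$ equals a continuous function $E$. This function solves the homogeneous equation except at the points $\xi_j$, where $E'$ jumps by $-\kappa\chi_j(t_j-t_j^*)$.

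Put $E_j=E(\xi_j)$. Suppose $t_j>t_j^*$, and let $Z,Z^*$ be the coasting solutions that enter this cycle. Then

$$E_j=[Z(\xi_j)-H(\xi_j)]+[H(\xi_j)-Z^*(\xi_j)].$$

Both brackets are nonnegative, and they are not both zero. The second is at most $(1+v)(\xi_j-t_j^*)$ by Lemma 2. Since $w\ge0$, we have $Z(\xi_j)\le e^{\lambda(t_j-\xi_j)}H(t_j)$. So the first is at most $(1+ve^\lambda)(t_j-\xi_j)$. Thus

$$0<E_j\le e^\lambda(1+v)(t_j-t_j^*).$$

By symmetry, $E_j$ always has the sign of $t_j-t_j^*$, and $|E_j|\le2v$. The jump of $E'$ can be written as $-k_jE_j$, with

$$k_j\ge k:=\frac{\kappa e^{-2\lambda}}{1+v}.$$

**Step 2: a three-term relation.** Put $\Delta_j=\xi_{j+1}-\xi_j$. Then $\Delta_j\ge1-\bar d=1/(1+v)$. For every $\Delta\ge1/(1+v)$,

$$\psi(\Delta)\ge\psi_0:=\frac{\psi(1)}{1+v},\qquad k\psi_0\ge10e^{-\lambda}>9.$$

By (8), the value of $E'+\lambda E$ just before $\xi_j$ is

$$\zeta_j=\frac{e^{-\nu\Delta_{j-1}}\big(E_j-e^{-\lambda\Delta_{j-1}}E_{j-1}\big)}{\psi(\Delta_{j-1})}.$$

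Continue $E$ beyond $\xi_j$ without further jumps, and put $Q=E_j/\psi(\Delta)+\zeta_j$. For $\Delta\ge1/(1+v)$ we obtain

$$E(\xi_j+\Delta)=-\varphi(\Delta)\,(k_jE_j-Q),\qquad |Q|\le\frac k9\big(2|E_j|+|E_{j-1}|\big). \tag{13}$$

**Step 3: long gaps do not destroy the expansion.** We claim that, if pulse $j$ is uncontrolled,

$$k\varphi(\Delta_j)\ge3.2. \tag{14}$$

If $\Delta_j\le1/(2\lambda)$, then $k\varphi(\Delta_j)\ge9e^{-1/2}>3.2$.

Suppose $\Delta_j>1/(2\lambda)$. The bounds $-\lambda<\varphi'(t)/\varphi(t)\le1/t-\lambda$ give $\varphi(t)\le e^\lambda\varphi(\Delta_j)$ for $|t-\Delta_j|\le1$. Take the solution whose pulse $j+1$ starts later. At $\xi_{j+1}$ it is still coasting, and its value is at least $h-\bar d\ge(1-\lambda)h$. Formula (8), applied from the start of its pulse $j$, gives

$$(1-\lambda)h\le e^\lambda\varphi(\Delta_j)\Big[\frac h{\psi_0}+\Big(v+\frac1{19}\Big)+\kappa\bar d\Big].$$

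Now $v+\frac1{19}\le0.16h\le0.16h/\psi_0$, and $\kappa\bar d=\lambda e^{2\lambda}kh$. The bracket is therefore at most

$$kh\,(1.16/9+0.1e^{0.2})<0.252\,kh.$$

Hence $k\varphi(\Delta_j)\ge0.9e^{-0.1}/0.252>3.2$.

**Step 4: proof of (a).** From (13) and (14), for $j\ge1$,

$$\tfrac79|E_j|\le\tfrac19|E_{j-1}|+\tfrac1{3.2}|E_{j+1}|.$$

So $|E_j|\le0.6\max(|E_{j-1}|,|E_{j+1}|)$. Taking suprema over tails of the sequence gives $|E_j|\le2v(0.6)^j$.

By (8) and (14), the states at $n_j$ differ by at most $C(|E_j|+|E_{j+1}|)$. At the later of the two next starting times, the coasting solutions differ by at least $\frac{18}{19}|t_{j+1}-t_{j+1}^*|$. This bounds the difference of the starting times, and then the difference of the states up to $n_{j+1}$.

**Step 5: proof of (b).** The case $j=0$ follows from $\varphi>0$. For $j\ge1$, apply (12) to the whole of pulse 0, whose width is $d\ge d_-$. This gives a point $\xi_0$ with

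$$E_0=0,\qquad E_1=\kappa\chi_0d\,\varphi(\Delta_0)(\theta-\theta^*).$$

Since $1/(1+v)\le\Delta_0\le\bar M+1$, we have $|E_1|\ge c|\theta-\theta^*|$.

Whenever $|E_{j-1}|\le|E_j|$, the term $Q$ in (13) satisfies $|Q|\le k|E_j|/3$. The continuation of $E$ in (13) then has the sign opposite to $E_j$. If the next pulses also end together, (14) gives $|E_{j+1}|\ge2.1|E_j|$. Induction proves the sign statements and

$$c(2.1)^{j-1}|\theta-\theta^*|\le|E_j|\le2v.\qquad∎$$

We can now show that one small change of the supply selects the future pattern of pulses. The proof uses the classical principle that expansion by more than 2 outruns cutting in two, as for Lorenz maps [16].

**Lemma 5.** *Apply $u=\theta\in[0,\varepsilon]$ on a pulse, numbered 0, of width at least $d_-$, and $u=0$ afterwards. There is a clock instant $n^\circ$, at most $C(1+\ln(1/\varepsilon))$ cycles later, with the following property. For every infinite sequence in $\{1,\dots,M\}$, some $\theta$ gives a pulse ending at $n^\circ$ followed by exactly that sequence of gaps.*

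*Proof.* A *$j$-cell* is a maximal set of values of $\theta$ for which pulses $0,\dots,j$ end at the same instants. By Lemmas 2 and 4(b), the functions $x_m$ of pulse $j$ are continuous on a $j$-cell and strictly monotone in a common direction. The gap of pulse $j$ is therefore monotone there. By induction, all cells are intervals. For $j\ge1$ their lengths are at most $C(2.1)^{-j}$.

Orient each $j$-cell, $j\ge1$, so that the width of pulse $j$ increases. Then every $x_m$ decreases. Suppose the gap equals $m$ somewhere in the cell and is larger elsewhere. Then $x_m$ has a zero $\theta_m$ in the cell. At this point the gap is $m$, and pulse $j+1$ has width zero. Lemma 3(b), applied to that pulse, gives $x_{m+1}(\theta_m)>\gamma/2$. By continuity and (11) we obtain:

> (T) The subcell with gap $m$ ends at a point where the next width is zero. Just beyond this point, the gap is $m+1$ and the next width exceeds $d_+$.

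Call a $j$-cell *full* if the width of pulse $j$ takes on it both the value zero and a value greater than $d_+$. By (T), a cell on which the gap takes at least three values has a full subcell.

Suppose no cell of level $1,\dots,j-1$ has three gap values. Then at most $\bar M2^{j-1}$ cells of level $j$ cover $[0,\varepsilon]$, so

$$\varepsilon\le C(2/2.1)^j.$$

A full cell therefore occurs at some level $j\le C(1+\ln(1/\varepsilon))$. Let $n^\circ$ be the end of pulse $j$ on this cell. Lemma 3(c) gives the bound on $n^\circ$.

On a full cell, the point of width zero has gap 1 and next width greater than $d_+$. A point of width greater than $d_+$ has gap greater than $M$. Repeated use of (T) shows that every gap $1,\dots,M$ occurs and that each corresponding subcell is full. Every prescribed sequence thus defines nested full cells.

It remains to show that these cells have a common point. If a pulse and its successor both have gaps at most $M$, its width lies in $[d_-,d_+]$ by Lemma 3. These widths correspond to a compact subinterval of a full cell. So each cell in the nested sequence contains the closure of the cell two levels later, and the intersection is nonempty. ∎

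## 5. Result

**Theorem 1.** *Consider any drive with $h>1$, either modulator, and any regular periodic orbit $X^*$. Rules A and B satisfy $-1\le u\le\varepsilon$ and make $X^*$ Lyapunov stable. From every initial state, $X(t)=X^*(t)$ and $u(t)=0$ for all*

$$t\ge C\big(1+\ln(1+|X(0)|)+\ln(1/\varepsilon)\big). \tag{15}$$

*Here $C$ depends on the drive and the orbit. If $|X(0)-X^*(0)|\le c'\varepsilon$, then $|u|\le\varepsilon$ and one period suffices.*

*Proof.* The last statement and Lyapunov stability follow from (3) and Lemma 1. We must show that Rule A is reached within the time (15).

While (5) has no solution, the supply is zero and $\|X\|$ decays exponentially. So (5) becomes solvable after a time logarithmic in $|X(0)|$.

Suppose Rule B is used with (5) satisfied. Then $\rho>0$, because $X(n)\ne X^*(0)$. We claim that during the next period

$$X(t)=(1-\rho)X^*(t)+e^{A(t-n)}\big[X(n)-(1-\rho)X^*(0)\big]. \tag{16}$$

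This is immediate if $\rho=1$. If $\rho<1$, the first component of the right side is at most $(1-\rho)Y^*+\rho(h-1)$. This number is strictly below $H$ wherever $Y^*<H$, and also at every interior contact of $Y^*$ with the ramp. Either modulator is therefore on whenever $s^*=1$. When $s^*=0$ the supply is zero, so the state of the switch does not matter. The forcing in (2) is thus $\kappa(1-\rho)s^*$, which proves (16).

Define

$$q=\frac{\|X^*(0)\|+e^{-\delta P}(h-1)}{\|X^*(0)\|+h-1}<1.$$

By (16),

$$\|X(n+P)-(1-q\rho)X^*(0)\|\le e^{-\delta P}\rho(h-1)+(1-q)\rho\|X^*(0)\|=q\rho(h-1).$$

So (5) remains solvable, and $\rho$ is multiplied by at most $q$ in each period. Since

$$\|X(n)-X^*(0)\|\le\rho\big(\|X^*(0)\|+h-1\big),$$

Rule A applies after $O(1+\ln(1/\varepsilon))$ further periods. ∎

Rule B changes the supply by a large amount. Arbitrarily small changes cannot succeed when another regular orbit has its multipliers inside the unit circle, since that orbit traps nearby states. The next theorem identifies parameters for which no such obstacle exists.

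**Theorem 2.** *Suppose the motor is overdamped, (6) holds, and $M\ge2$.*

*(a) Every periodic set of clock instants with successive spacings at most $M$ is the set of pulse ends of exactly one periodic orbit. This orbit is regular. In particular, for $P\le M$ there are exactly $2^P-1$ solutions of period $P$, not necessarily minimal.*

*(b) Let $X^*$ be any orbit in (a). For every initial state and every $\varepsilon\in(0,1/2]$ there is a control with $|u|\le\varepsilon$, nonzero during at most two pulses, such that $X(t)=X^*(t)$ for all $t$ satisfying (15). The constant $C$ depends only on the drive.*

*(c) The order $\ln(1/\varepsilon)$ is optimal. Any transfer between two given distinct orbits in (a) with $|u|\le\varepsilon$ takes at least $c\ln(1/\varepsilon)-C$ cycles.*

*(d) The uncontrolled drive has no Lyapunov stable periodic orbit of any period.*

*Proof.* (a) Let the given set have period $P$. Lemma 5, followed by an integer shift of time, gives a solution whose pulse ends eventually coincide with this set. Apply Lemma 4(a) to $X(t)$ and $X(t+P)$. The shifts of $X$ by multiples of $P$ converge, together with their switching instants. The limit $X^*$ is $P$-periodic and its clock instants are good. It is a solution by the continuity in Lemma 2.

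The prescribed pulses of $X^*$ have widths in $[d_-,d_+]$. Any additional pulse would have width zero. By Lemma 3(b) it would be followed by a width greater than $d_+$, which is impossible. So the pattern is exactly the prescribed one. Regularity follows from Lemma 2 and (10).

By Lemma 2, all clock instants of any periodic orbit are good. Lemma 4(a) then gives uniqueness. If $P\le M$, every $P$-periodic solution has gaps at most $M$. These solutions therefore correspond to the nonempty subsets of the integers modulo $P$.

(b) Leave the drive uncontrolled until two cycles after its first good instant. By Lemma 3(b), one of the next two pulses has width at least $d_-$. Apply Lemma 5 to this pulse.

The first pulse end of $X^*$ after $n^\circ$ comes at most $M$ cycles later. Prescribe this distance as the first gap, and the gaps of $X^*$ thereafter. From then on, the two solutions have pulses in the same cycles.

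By Lemma 4(a), after $O(1+\ln(1/\varepsilon))$ further cycles there is a common pulse end $n$ with two properties. The starting times of the pulse differ by less than $d_-/4$, and the states during the cycle differ by at most $c\varepsilon$.

The pulse of $X^*$ has width at least $d_-$, so both switches are on at $t_c=n-d_-/2$. Apply Lemma 1 with $\ell=d_-/8$. For the direct modulator, (10) allows $\eta=d_-/12$. None of these constants depends on $X^*$. After the correction, the state follows $X^*$ with $u=0$.

(c) Two distinct periodic solutions cannot coincide at a clock instant. Their distance at clock instants is therefore bounded below. By (3), the deviation from the starting orbit after $r$ of its periods is at most $(2\Lambda)^r\varepsilon$, as long as this number is below a fixed threshold. The bound follows.

(d) Start on any periodic orbit, and choose an orbit in (a) that is not a time shift of it. This is possible since $M\ge2$. The first change of the supply in (b) displaces the state by $O(\varepsilon)$. Without further control, the displaced solution converges to the chosen orbit by Lemma 4(a). Since $\varepsilon$ is arbitrary, the starting orbit is unstable. ∎

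The control in Theorem 2(b) can be replaced by Rule A near $X^*$. The controlled orbit is then also Lyapunov stable, still with $|u|\le\varepsilon$.

For a latched overdamped drive with $\lambda\le1/10$, the hypotheses of Theorem 2 hold at **every** supply voltage above an explicit threshold. As $V\to\infty$, both $M$ and $\bar M$ equal $\lambda^{-1}\ln V+O(1)$. So, for any fixed $P$, the theorem covers all orbits of period at most $P$ once $V$ is large enough.

To show the size of the hypotheses, we substitute the constants of [4]. In SI units these are $R=2.8$, $L=0.0537$, $J=0.00557$, $B=0.000275$, $K_T=0.1324$, $K_E=0.1356$, $T=0.01$ and $V_r=2.2$. They give

$$\lambda\approx0.0123,\qquad\mu\approx0.510,\qquad\varphi(1)\approx0.778,\qquad\kappa\approx0.0201\,gV.$$

Direct substitution in (6) and (7) gives the following admissible cases.

| Modulator | $V$ (V) | $g$ (V·s/rad) | $\omega_{ref}$ (rad/s) | $T_l$ (N·m) | $M$ |
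|---|---|---|---|---|---|
| Direct | 151 | 6 | 1 | 0 | 2 |
| Latched | 151 | 20 | 10 | 0 | 4 |
| Latched | ≥ 2300 | 1 | 100 | 0.38 | ≥ 3 |

Theorem 2 thus concerns operation at a small duty ratio. It does not cover the operating point simulated in [4], which is 151–152 V at 100 rad/s under load. Theorem 1 covers every regular orbit at that point, for any gain.

## 6. Conclusion

The supply voltage alone can bring a PWM dc drive from every initial state exactly onto any regular periodic orbit in finite time. In the region of Theorem 2, arbitrarily small changes during two pulses suffice for every orbit with gaps at most $M$. The time needed has the optimal logarithmic order and is bounded independently of the period. The voltage-mode buck converter also reduces to (2), so both theorems apply to it under the same hypotheses. Measurement noise, parameter error and discontinuous conduction have not been treated, and the constants in (6) are not claimed to be sharp.
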